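\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\OO}{\mathcal{O}}

\title{The $D_6\to D_8$ Confluence of Painlev\'e-III Transcendents\\ via Recessive Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barhoumi, Lisovyy, Miller and Prokhorov proved that the B\"acklund iterates $u_n(x)$ of a generic solution of Painlev\'e-III($D_6$), evaluated at $x=z/n$, converge along even and odd $n$ to solutions of Painlev\'e-III($D_8$), and they found the monodromy data of the limit. We give a short proof of this theorem that needs no parametrices, special functions or Riemann--Hilbert asymptotics. The two Lax systems are placed in one family and described by the same objects: the monodromy operator and two lines of recessive solutions. These objects are preserved by two B\"acklund steps, determine the system, and vary continuously through the confluence. Convergence then follows from invariance of domain. The genericity hypothesis is weakened to the nonvanishing of two Stokes multipliers.
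\end{abstract}

\section{Introduction}

A confluence between two Painlev\'e equations is easy to see in their coefficients. It is harder to show that a given sequence of solutions converges, and to say which solution it converges to. For the passage from the generic third Painlev\'e equation to its most degenerate form, this was done by Barhoumi, Lisovyy, Miller and Prokhorov \cite{BLMP}. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{B\"acklund transformations of Painlev\'e-III}

We write the equation PIII($D_6$) as
\begin{equation}\label{D6}
\Big(\frac{xu'}{u}\Big)'=\alpha u+\frac{\beta}{u}+4x\big(u^2-u^{-2}\big),\qquad \alpha,\beta\in\C.
\end{equation}
Gromak's transformation \cite{Gromak} is $u\mapsto\hat u$, where
\begin{equation}\label{Gromak}
\hat u=\frac{Q}{uP},\qquad P=G+\frac{\alpha+2}{4},\qquad Q=G-\frac{\beta+2}{4},\qquad G=\frac{xu'}{2u}+x\Big(u+\frac1u\Big).
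\end{equation}
It raises both $\alpha$ and $\beta$ by $4$. If $u_n$ is the $n$th iterate of a solution $u_0$ of \eqref{D6}, then $U_n(z):=u_n(z/n)$ satisfies
\begin{equation}\label{scaled}
\Big(\frac{zU_n'}{U_n}\Big)'=(4+\epsilon\alpha)U_n+\frac{4+\epsilon\beta}{U_n}+4\epsilon^2z\big(U_n^2-U_n^{-2}\big),\qquad \epsilon=\frac1n.
\end{equation}
Setting $\epsilon=0$ gives the equation PIII($D_8$),
\begin{equation}\label{D8}
\Big(\frac{zU'}{U}\Big)'=4\Big(U+\frac1U\Big).
\end{equation}

\subsection{Results}

Put
\[
\Theta_0=\frac\alpha4,\qquad \Theta_\infty=1-\frac\beta4,\qquad e_0=\ee^{\ii\pi\Theta_0/2},\qquad e_\infty=\ee^{\ii\pi\Theta_\infty/2}.
\]
In \cite{BLMP}, solutions of \eqref{D6} are labeled by monodromy parameters $(e_1,e_2)$. These are called \emph{generic} if $e_1e_2\ne0$, $e_1^4\neq1$ and $e_1^2\notin\{e_0^{\pm2},e_\infty^{\pm2}\}$. Solutions of \eqref{D8} are labeled by points of the cubic surface
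\begin{equation}\label{cubic}
y_1y_2y_3+y_1^2+y_2^2+1=0,
\end{equation}
with $(y_1,y_2,y_3)$ and $(-y_1,-y_2,y_3)$ identified. Both labelings are recalled in Section~\ref{sec:data}. We write $\Sigma$ for the set of zeros and poles of the solution $U$ under discussion.

\begin{Theorem}[{\cite[Theorem 1.4]{BLMP}}]\label{thm:main}
Let $u_0$ be the solution of \eqref{D6} with generic monodromy parameters $(e_1,e_2)$. Let $U$ be the solution of \eqref{D8} with monodromy data
\begin{equation}\label{ys}
\begin{aligned}
y_1&=\varkappa\,\frac{1-e_0^2e_1^2+e_0^2e_1^6e_2^2e_\infty^2(e_1^2-e_\infty^2)}{e_0e_1e_2e_\infty(e_\infty^2-e_1^2)(e_1^4-1)},
&\quad y_3&=-e_1^2-e_1^{-2},\\
y_2&=\varkappa\,\frac{e_1\big(1-e_0^2e_1^2+e_0^2e_1^2e_2^2e_\infty^2(e_1^2-e_\infty^2)\big)}{e_0e_2e_\infty(e_\infty^2-e_1^2)(e_1^4-1)},
&\quad \varkappa&:=\ii\sqrt{\frac{e_\infty^2-e_1^2}{1-e_0^2e_1^2}}.
\end{aligned}
\end{equation}
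Then
\begin{equation}\label{limits}
\lim_{j\to\infty}u_{2j}\Big(\frac z{2j}\Big)=U(z),\qquad \lim_{j\to\infty}u_{2j+1}\Big(\frac z{2j+1}\Big)=-\frac1{U(z)},
\end{equation}
uniformly on compact subsets of $\{z\neq0:|\arg z|<\pi\}\setminus\Sigma$.
\end{Theorem}

The formul\ae\ \eqref{ys} have a simple meaning. A solution of either equation comes with a $2\times2$ linear system on $\C^*$. This system has a monodromy operator $M$, a solution $h$ that decays along a fixed ray to $\infty$, and a solution $g$ that decays along a fixed ray to $0$. Call the Painlev\'e transcendent \emph{admissible} if neither $h$ nor $g$ is an eigenvector of $M$, and let $\yy$ denote the isomorphism class of the triple $(M,\C h,\C g)$. We shall see that \eqref{ys} says exactly that $\yy(U)=\yy(u_0)$. Theorem~\ref{thm:main} is therefore a case of the following.

\begin{Theorem}\label{thm:general}
Let $u_0$ be an admissible solution of \eqref{D6}, and let $U$ be the solution of \eqref{D8} with $\yy(U)=\yy(u_0)$. Then all the iterates $u_n$ are defined, and \eqref{limits} holds uniformly on compact subsets of the universal cover of $\C^*$ that avoid $\Sigma$.
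\end{Theorem}

Admissibility means that two particular Stokes multipliers are nonzero. In particular, the resonant case $e_1^4=1$ is allowed.

The proof in \cite{BLMP} works on the inverse monodromy problem. It builds Whittaker parametrices at $0$ and $\infty$, finds their Bessel limits, and applies small-norm theory. It then converts the limiting problem into one for \eqref{D8}, locates the exceptional set by means of a tau function, and relates the odd and even limits by a gauge transformation. We work on the direct problem instead and never compute the monodromy of any system. The only estimate is the differential inequality \eqref{ineq}. Unlike the method of \cite{BLMP}, ours does not produce error bounds or the small-$x$ asymptotics of $u_n$.

Several of the ingredients are old. Describing Stokes data by recessive solutions is the point of view of Sibuya \cite{Sibuya}, and \eqref{ineq} is a version of Weyl's limit-point argument \cite{Weyl}. The idea of justifying asymptotics by combining the direct monodromy problem with uniqueness and a topological theorem is due to Kitaev \cite{Kitaev}. The Schlesinger transformation we use is the one in \cite{BMS} and \cite[Section~6]{BLMP}. Confluence of Stokes data when singular points merge was studied by Glutsyuk \cite{Glutsyuk}, and Klime\v s \cite{Klimes} described the confluence from Painlev\'e-VI to Painlev\'e-V by a birational map of monodromy manifolds. What we add is the observation that the triple $(M,\C h,\C g)$ passes continuously through the $D_6\to D_8$ limit, and the proof that results from it.

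\subsection{Overview of the paper}

Section~\ref{sec:data} sets up the linear systems, states the classical facts that we use, and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:general}. Section~\ref{sec:schl} shows that $\yy(u_{n+2})=\yy(u_n)$. Section~\ref{sec:limit} proves Theorem~\ref{thm:general}. Section~\ref{sec:rational} treats the rational solutions, for which the convergence extends to $z=0$. We take only definitions and notation from \cite{BLMP}.

\section{General monodromy data: Painlev\'e-III($D_6$) and ($D_8$)}\label{sec:data}

\subsection{A common Lax matrix}

Given constants $(\xi,k,l)$ and a point $(q,p)\in\C^*\times\C$, put $r=p-\xi(q+q^{-1})$ and consider the system
\begin{equation}\label{system}
\lambda\frac{\dd Y}{\dd\lambda}=A(\lambda)Y,\qquad
A=\begin{bmatrix}\xi(\lambda+\lambda^{-1})+r&1-q/\lambda\\[1mm] (k-2\xi r)\lambda-(l-2\xi r)/q&\ -\xi(\lambda+\lambda^{-1})-r\end{bmatrix}.
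\end{equation}
Thus $A_{12}(q)=0$, $A_{11}(q)=p$, and
\begin{equation}\label{det}
-\det A=\xi^2(\lambda^2+\lambda^{-2})+k\lambda+l\lambda^{-1}+\mathrm{const}.
\end{equation}
We use two types of constants:
\[
D_6\colon\ (\xi,k,l)=\frac{\ii x}2(1,-\Theta_\infty,\Theta_0),\quad x>0;\qquad\qquad
D_8\colon\ (\xi,k,l)=\frac{\ii z}2(0,1,1),\quad z>0.
\]
Let $u$ solve \eqref{D6}, and let $x>0$ be neither a zero nor a pole of $u$. The \emph{system of $u$ at $x$} is the system of type $D_6$ with
\begin{equation}\label{qp}
q=\frac{\ii}{u},\qquad p=-\frac14\Big(1+\frac{xu'}u\Big).
\end{equation}
The system of a solution $U$ of \eqref{D8} at $z$ is the system of type $D_8$ given by the same formul\ae\ with $(U,z)$ in place of $(u,x)$.

\begin{Lemma}\label{lem:form}
Let $B(\lambda)$ be traceless, with entries in the span of $\lambda,1,\lambda^{-1}$, and with determinant of the form \eqref{det}. Suppose that the coefficient of $\lambda$ in $B_{11}$ is $\xi$, and that $B_{12}$ is a nonzero multiple of $1-q/\lambda$ with $q\ne0$. Then $B$ is conjugate by a constant matrix to $A$ with $p=B_{11}(q)$.
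\end{Lemma}

\begin{proof}
A constant lower triangular conjugation can rescale $B_{12}$ and add any multiple of $1-q/\lambda$ to $B_{11}$. We may therefore assume that $A$ and $B$ have the same first row. Then $(1-q/\lambda)(B_{21}-A_{21})$ is constant by \eqref{det}, and it vanishes at $\lambda=q$.
\end{proof}

The lemma identifies our systems with the Lax systems of \cite[Sections 4.1 and 5.1]{BLMP}. In the notation used there, the first row of $\lambda\mathbf\Lambda^{(6)}$ is
\[
\Big(\xi\lambda-\frac{\Theta_\infty}2+\frac{\xi-\ii st}\lambda,\ \ y+\frac{\ii s}\lambda\Big),\qquad\text{where}\quad u=-\frac ys,\quad xu'=2x-(1-2\Theta_\infty)u+4stu^2-2xu^2,
\]
and \eqref{det} amounts to the definition of $\Theta_0$. After the two components are interchanged, the first row of $\lambda\mathbf\Lambda^{(8)}$ is
\[
\Big(-\frac V4-\frac X\lambda,\ \ \frac12-\frac{\ii}{2U\lambda}\Big),\qquad\text{where}\quad zU'=(V-1)U-4\ii XU^2,
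\]
and \eqref{det} is the constraint $W+4zU+4\ii UVX+8U^2X^2=0$. In both cases, evaluating the first entry at the zero of the second gives \eqref{qp}. Constant conjugation does not change monodromy data.

\subsection{Canonical and recessive solutions}

Solutions of \eqref{system} live on the universal cover of $\C^*$. Let $(MY)(\lambda)=Y(\ee^{2\pi\ii}\lambda)$, and let $[Y,\tilde Y]=\det(Y,\tilde Y)$. This bracket is independent of $\lambda$, so $\det M=1$. We recall the canonical solutions given by the classical theory of irregular singular points \cite{FIKN,Wasow}. Below, $\sigma_3=\operatorname{diag}(1,-1)$, the matrices $\Delta_\infty,\Delta_0$ are constant with unit determinant, and the asymptotics hold in closed subsectors.

For type $D_6$ and $j=1,2,3$, there are unique fundamental matrices such that, as $\lambda\to\infty$ and $\lambda\to0$ respectively in the sector $(j-2)\pi<\arg\lambda<j\pi$,
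\begin{equation}\label{can6}
\Psi_j^{(\infty)}=\big(\Delta_\infty+\OO(\lambda^{-1})\big)\ee^{\xi\lambda\sigma_3}\lambda^{-\Theta_\infty\sigma_3/2},\qquad
\Psi_j^{(0)}=\big(\Delta_0+\OO(\lambda)\big)\ee^{-\xi\sigma_3/\lambda}\lambda^{\Theta_0\sigma_3/2}.
\end{equation}
For $\nu\in\{0,\infty\}$, the Stokes multipliers are defined by
$\Psi_2^{(\nu)}=\Psi_1^{(\nu)}\left[\begin{smallmatrix}1&s_1^\nu\\0&1\end{smallmatrix}\right]$ and
$\Psi_3^{(\nu)}=\Psi_2^{(\nu)}\left[\begin{smallmatrix}1&0\\s_2^\nu&1\end{smallmatrix}\right]$.
Since $M\Psi_3^{(\infty)}=\Psi_1^{(\infty)}e_\infty^{-2\sigma_3}$ and $M\Psi_3^{(0)}=\Psi_1^{(0)}e_0^{2\sigma_3}$, the matrix $M_\nu$ of $M$ in the basis $\Psi_2^{(\nu)}$ has the form
\begin{equation}\label{Mnu}
M_\infty=\begin{bmatrix}*&-s_1^\infty e_\infty^2\\ *&e_\infty^2\end{bmatrix},\qquad
M_0=\begin{bmatrix}*&*\\-s_2^0e_0^{-2}&e_0^{-2}\end{bmatrix}.
\end{equation}

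For type $D_8$, let $\rho_\infty=(-2\ii z\lambda)^{1/2}$ and $\rho_0=(2\ii z/\lambda)^{1/2}$ be positive on $\arg\lambda=\pi/2$, and let $K=2^{-1/2}\left[\begin{smallmatrix}\ii&-1\\1&-\ii\end{smallmatrix}\right]$. There are unique fundamental matrices with
\begin{equation}\label{can8}
\begin{aligned}
\Omega^{(\infty)}&=\big(\Delta_\infty+\OO(\lambda^{-1})\big)\rho_\infty^{\sigma_3/2}K\ee^{\ii\rho_\infty\sigma_3},&&\lambda\to\infty,&&|\arg\lambda-\pi/2|<2\pi,\\
\Omega^{(0)}&=\big(\Delta_0+\OO(\lambda)\big)\rho_0^{\sigma_3/2}K\ee^{\rho_0\sigma_3},&&\lambda\to0,&&|\arg\lambda+\pi/2|<2\pi.
\end{aligned}
\end{equation}

Now consider the two rays
\[
\lambda\to\infty,\quad\arg\lambda=3\pi/2,\qquad\text{and}\qquad \lambda\to0,\quad\arg\lambda=\pi/2.
\]
For either type and on either ray, one line of solutions decays faster than any power of $|\lambda|$, and all other solutions grow faster than any power. Let $h$ and $g$ span these \emph{recessive} lines at $\infty$ and at $0$, respectively. For type $D_6$, we may take for $h$ the second column of $\Psi_2^{(\infty)}$ and for $g$ the first column of $\Psi_2^{(0)}$. For type $D_8$, replacing $\lambda$ by $\ee^{2\pi\ii}\lambda$ in the recessive columns of \eqref{can8} shows that we may take
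\begin{equation}\label{Omega}
\Omega^{(\infty)}=(h,Mh),\qquad \Omega^{(0)}=(Mg,g).
\end{equation}

\subsection{Monodromy manifold}

A system is \emph{admissible} if neither $h$ nor $g$ is an eigenvector of $M$. By \eqref{Omega}, this always holds for type $D_8$. By \eqref{Mnu}, it holds for type $D_6$ exactly when $s_1^\infty s_2^0\neq0$. For an admissible system, define
\begin{equation}\label{ydef}
y_1=\frac{[h,Mg]}d,\qquad y_2=\frac{[h,g]}d,\qquad y_3=-\Tr M,\qquad\text{where}\quad d^2=[h,Mh]\,[Mg,g].
\end{equation}
Up to a common sign of $y_1$ and $y_2$, these numbers depend only on the isomorphism class of $(M,\C h,\C g)$. Scale $h$ and $g$ so that $[h,Mh]=[Mg,g]=d=1$. Since $M^2+y_3M+1=0$, in the basis $(h,Mh)$ we have
\begin{equation}\label{model}
M=\begin{bmatrix}0&-1\\1&-y_3\end{bmatrix},\qquad (Mg,g)=\begin{bmatrix}-y_2&y_1+y_2y_3\\y_1&y_2\end{bmatrix}.
\end{equation}
So the numbers \eqref{ydef} in turn determine the isomorphism class, and $[Mg,g]=1$ is the equation \eqref{cubic}. For type $D_8$, the second matrix in \eqref{model} is the connection matrix $(\Omega^{(\infty)})^{-1}\Omega^{(0)}$. Its second row and the number $-\Tr M$ are the coordinates $(y_1,y_2,y_3)$ of \cite[Section~5.4]{BLMP}.

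The gradient of the left side of \eqref{cubic} vanishes only where $y_1=y_2=0$, and no such point lies on the surface. Hence the surface is smooth, and the sign change acts freely on it. The quotient $\mathcal Y$ is a manifold of real dimension four. We write $\yy\in\mathcal Y$ for the class of $(y_1,y_2,y_3)$.

Besides \eqref{can6} and \eqref{can8}, we use the standard facts behind the labeling of solutions by monodromy data \cite{FIKN,JM,PS}. Solutions of \eqref{D6} and \eqref{D8} are meromorphic on the universal cover of $\C^*$. The monodromy data of the system of a solution do not depend on $x$ (or $z$), so that admissibility, $\yy(u)$ and $\yy(U)$ are attached to the solution. Finally, there is a solution of \eqref{D6} for each generic $(e_1,e_2)$ \cite[Theorem~5.4]{FIKN}, and a solution of \eqref{D8} for each point of $\mathcal Y$ (\cite[Theorem~4]{Niles}; see \cite[Section~2]{GL} for the passage to the double cover of the $\lambda$-plane used there). These last two facts serve only to name $u_0$ and $U$ in the statements of the theorems.

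\subsection{Monodromy parameters $(e_1,e_2)$ and proof of Theorem~\ref{thm:main}}

Abbreviate $a=e_1^2$, $b=e_\infty^2$, $c=e_0^2$. By the definition in \cite[Sections 4.3 and 4.4]{BLMP}, $u_0$ has monodromy parameters $(e_1,e_2)$ if, for a suitable choice of $\Delta_\infty$ and $\Delta_0$,
\[
M_\nu E^\nu=E^\nu e_1^{2\sigma_3}\quad(\nu=0,\infty),\qquad \Psi_2^{(0)}E^0=\Psi_2^{(\infty)}E^\infty e_2^{\sigma_3},
\]
where $E^\infty$ and $E^0$ are the unit-determinant matrices
\[
E^\infty=\begin{bmatrix}\dfrac{a(a-b)}{a^2-1}&-\dfrac1{ab}\\[3mm]\dfrac{ab(ab-1)}{a^2-1}&1\end{bmatrix},\qquad
E^0=\begin{bmatrix}\dfrac{a(ac-1)}{c(a^2-1)}&\dfrac{a-c}{a(ac-1)}\\[3mm]\dfrac{a(1-ac)}{c(a^2-1)}&1\end{bmatrix}.
\]
(The coordinates $x_1,x_2,x_3$ that also label $u_0$ in \cite{BLMP} are functions of these data, and we do not need them.) In the basis $\Psi_2^{(\infty)}E^\infty$, the vector $h$ is the second column of $(E^\infty)^{-1}$ and $g$ is the first column of $e_2^{\sigma_3}(E^0)^{-1}$. Thus
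\[
M=\operatorname{diag}\big(a,a^{-1}\big),\qquad h=\Big(\frac1{ab},\ \frac{a(a-b)}{a^2-1}\Big)^{\!\top},\qquad g=\Big(e_2,\ \frac{a(ac-1)}{e_2c(a^2-1)}\Big)^{\!\top},
\]
and for $j=0,1$,
\[
[h,Mh]=\frac{b-a}{ab},\qquad [Mg,g]=\frac{ac-1}c,\qquad [h,M^jg]=-\frac{1-ac+a^{2j+1}bc\,e_2^2(a-b)}{a^jbc\,e_2(a^2-1)}.
\]
For generic parameters the first two brackets are nonzero, so $u_0$ is admissible. Since $\varkappa^2=(b-a)/(ac-1)$, we may take $d=(a-b)/(\varkappa e_0e_1e_\infty)$ in \eqref{ydef}, which then becomes \eqref{ys}. Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general}.\qed

\section{Schlesinger transformation}\label{sec:schl}

\begin{Proposition}\label{prop:schl}
If $u$ is an admissible solution of \eqref{D6}, then neither $P$ nor $Q$ vanishes identically, and the triple of $\hat u$ is isomorphic to $(-M,\C h,\C g)$. Consequently, if $u_0$ is admissible, then all $u_n$ are defined and admissible, and $\yy(u_{2j})=\yy(u_0)$.
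\end{Proposition}

\begin{proof}
Differentiating $G$ and using \eqref{D6} gives
\begin{equation}\label{Gprime}
P'=Q'=G'=2uP-2Q/u.
\end{equation}
By \eqref{qp}, $G=-2r-\frac12-4\xi q$, so $P=\Theta_0-2r-4\xi q$ and $Q=\Theta_\infty-2-2r-4\xi q$. Set
\[
\hat Y=\begin{bmatrix}1&(2\xi)^{-1}\\0&1\end{bmatrix}\lambda^{\sigma_3/2}\,Y.
\]
This substitution changes the sign of the monodromy and preserves recessive solutions. It gives $\lambda\,\dd\hat Y/\dd\lambda=B\hat Y$, where $B$ is traceless with entries in the span of $\lambda,1,\lambda^{-1}$, and
\begin{align*}
B_{11}&=A_{11}+\frac12+\frac{A_{21}}{2\xi\lambda}=\xi\big(\lambda-\lambda^{-1}\big)+\frac{1-\Theta_\infty}2-\frac P{2q\lambda},\\
B_{12}&=\lambda A_{12}-\frac{2A_{11}+1}{2\xi}-\frac{A_{21}}{4\xi^2\lambda}=\frac1{4\xi}\Big(Q+\frac P{q\lambda}\Big).
\end{align*}
Also $-\det B=-\det A+A_{11}+\frac14$. So $k$ and $l$ both increase by $\xi$, which is the shift $(\alpha,\beta)\mapsto(\alpha+4,\beta+4)$.

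If one of $P$, $Q$ vanishes identically, then so does the other by \eqref{Gprime}, and $B_{12}=0$. Then $\hat Y=\big(0,\exp(-\int B_{11}\,\dd\lambda/\lambda)\big)^\top$ is a solution and an eigenvector of the monodromy. It is recessive at $\infty$, because $\xi\lambda>0$ on $\arg\lambda=3\pi/2$. This contradicts admissibility.

We can therefore choose $x>0$ at which $u$, $P$, $Q$ are finite and nonzero. The zero of $B_{12}$ is $\hat q=-P/(qQ)=\ii/\hat u$. By \eqref{Gprime},
\[
\frac{u'}u+\frac{\hat u'}{\hat u}=G'\Big(\frac1Q-\frac1P\Big)=2\Big(\hat u+\frac1{\hat u}-u-\frac1u\Big),\qquad\text{that is,}\qquad G=x\Big(\hat u+\frac1{\hat u}\Big)-\frac{x\hat u'}{2\hat u}.
\]
Hence
\[
B_{11}(\hat q)=\xi\big(\hat q-\hat q^{-1}\big)+\frac{1-\Theta_\infty+Q}2=-\frac x2\Big(\hat u+\frac1{\hat u}\Big)+\frac G2-\frac14=-\frac14\Big(1+\frac{x\hat u'}{\hat u}\Big).
\]
By Lemma~\ref{lem:form}, $B$ is conjugate by a constant matrix to the coefficient matrix of the system of $\hat u$ at $x$.
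\end{proof}

\section{The limit $n\to\infty$ and proof of Theorem~\ref{thm:general}}\label{sec:limit}

\subsection{The monodromy map is injective}

\begin{Lemma}\label{lem:inj}
Fix $(\xi,k,l)$ of type $D_6$ or $D_8$. Two admissible systems \eqref{system} with the same $\yy$ have the same $(q,p)$.
\end{Lemma}

\begin{proof}
Mark the objects of the second system with a tilde. By \eqref{model}, there is an isomorphism between the two solution spaces that commutes with $M$ and takes $\C h$, $\C g$ to $\C\tilde h$, $\C\tilde g$. It has the form $Y\mapsto R(\lambda)Y$ with $R$ holomorphic and invertible. Since it commutes with $M$, the matrix $R$ is single-valued on $\C^*$.

For type $D_8$, \eqref{Omega} shows that $R\,\Omega^{(\nu)}$ is a scalar multiple of $\tilde\Omega^{(\nu)}$. For type $D_6$, \eqref{Mnu} shows that the remaining columns of $\Psi_2^{(\infty)}$ and $\Psi_2^{(0)}$ are nonzero multiples of $(M-e_\infty^2)h$ and $(M^{-1}-e_0^{-2})g$. Moreover, if $\Psi_2^{(\nu)}=(\psi,\chi)$, then the columns of $\Psi_1^{(\nu)}$ are $\psi$ and a multiple of $M\chi$. So for $j=1,2$, the matrix $R\,\Psi_j^{(\nu)}$ is $\tilde\Psi_j^{(\nu)}$ times a constant diagonal matrix on the right. For either type, \eqref{can6} or \eqref{can8} now shows that $R$ is bounded near $0$ and $\infty$. By Liouville's theorem, $R$ is constant, and $\tilde A=RAR^{-1}$.

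In both $A$ and $\tilde A$, the coefficient of $\lambda$ has $\C(0,1)^\top$ as its eigenspace for the eigenvalue $-\xi$. Hence $R$ is lower triangular. Conjugation by such a matrix changes neither the zero $q$ of $A_{12}$ nor the value $A_{11}(q)$.
\end{proof}

\subsection{The monodromy map is continuous through the confluence}

Fix $z_0>0$. For $\epsilon\ge0$, consider the system \eqref{system} with
\begin{equation}\label{family}
(\xi,k,l)=\frac{\ii z_0}2\big(\epsilon,\ 1-\epsilon\Theta_\infty,\ 1+\epsilon\Theta_0\big).
\end{equation}
For $\epsilon=0$ it is of type $D_8$ with $z=z_0$. For $\epsilon>0$ it is of type $D_6$, with $x=\epsilon z_0$ and with $(\alpha,\beta)$ replaced by $(\alpha+4/\epsilon,\beta+4/\epsilon)$. When the system is admissible, we denote its point of $\mathcal Y$ by $\yy(\epsilon,q,p)$.

\begin{Lemma}\label{lem:cont}
Each point $(0,q_*,p_*)$ has a neighborhood in $[0,\infty)\times\C^*\times\C$ on which the system is admissible and $\yy(\epsilon,q,p)$ is continuous.
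\end{Lemma}

\begin{proof}
Choose a compact neighborhood $\mathcal N$ on which $\im(k-2\xi r)$ and $\im(l-2\xi r)$ are at least $z_0/4$. All estimates below are uniform on $\mathcal N$. For imaginary $\lambda$ the term $\xi(\lambda+\lambda^{-1})$ is real. So along the imaginary axis every solution $Y=(Y_1,Y_2)^\top$ satisfies
\[
\frac{\dd}{\dd\log|\lambda|}\big(Y_1\overline{Y_2}\big)=\overline{A_{21}}\,|Y_1|^2+A_{12}\,|Y_2|^2+2\ii\im(r)\,Y_1\overline{Y_2}.
\]
On the ray $\lambda=\ee^{t+3\pi\ii/2}$, put $E=\re\big(Y_1\overline{Y_2}\big)$. As $t\to+\infty$,
\[
\frac{\dd E}{\dd t}=\big(\ee^t\im(k-2\xi r)+\OO(1)\big)|Y_1|^2+\big(1+\OO(\ee^{-t})\big)|Y_2|^2+\OO(|Y_1Y_2|).
\]
On the ray $\lambda=\ee^{-t+\pi\ii/2}$, put $E=\re\big(\ii q^{-1}Y_1\overline{Y_2}\big)$. As $t\to+\infty$,
\[
\frac{\dd E}{\dd t}=\big(|q|^{-2}\im(l-2\xi r)+\OO(\ee^{-t})\big)|Y_1|^2+\big(\ee^t+\OO(1)\big)|Y_2|^2+\OO(|Y_1Y_2|).
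\]
In each case one of the two diagonal coefficients tends to $+\infty$ and the other is eventually bounded below by a positive constant. Hence there are $T$ and $\delta>0$, depending only on $\mathcal N$, such that on both rays
\begin{equation}\label{ineq}
\frac{\dd E}{\dd t}\ge\delta\|Y\|^2\qquad\text{for }t\ge T.
\end{equation}

It follows that \emph{$Y$ is recessive on the ray if and only if $E(t)\le0$ for all $t\ge T$}. Indeed, if $Y$ is recessive, then $E$ increases to $0$. Conversely, if $E\le0$ on $[T,\infty)$, then $\delta\int_T^\infty\|Y\|^2\,\dd t\le|E(T)|$, which is impossible for a growing solution.

Identify solutions with their values at $\lambda=1$. For each fixed $t$, the number $E(t)$ is continuous in $(\epsilon,q,p)$ and $Y(1)$. So the criterion just proved shows that the maps $(\epsilon,q,p)\mapsto\C h$ and $(\epsilon,q,p)\mapsto\C g$ from $\mathcal N$ to $\mathbb{CP}^1$ have closed graphs. As $\mathbb{CP}^1$ is compact, they are continuous. The operator $M$ is also continuous in $(\epsilon,q,p)$, being obtained by solving \eqref{system} along the unit circle. Thus admissibility, which holds at $\epsilon=0$, persists nearby, and \eqref{ydef} is continuous there.
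\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

By Proposition~\ref{prop:schl}, all $u_n$ are defined and admissible, and $\yy(u_n)=\yy(U)$ for even $n$.

\smallskip\noindent\emph{Step 1: convergence at one point.}
Choose $z_0>0$ outside the countable set of zeros and poles of $U,U_1,U_2,\dots$. Let $(q_*,p_*)$ and $(q_n,p_n)$ be the values \eqref{qp} for $U$ and $U_n$ at $z_0$. The system of $U$ at $z_0$ is the member $(0,q_*,p_*)$ of the family \eqref{family}. Since $x\,\dd/\dd x=z\,\dd/\dd z$, the system of $u_n$ at $z_0/n$ is the member $(1/n,q_n,p_n)$.

By Lemmas~\ref{lem:inj} and~\ref{lem:cont}, the map
\[
F(\epsilon,q,p)=\big(\epsilon,\ \yy(|\epsilon|,q,p)\big)
\]
is continuous and injective on an open neighborhood of $(0,q_*,p_*)$ in $\R\times\C^2$. Its target $\R\times\mathcal Y$ is a manifold of the same dimension. Brouwer's theorem on invariance of domain \cite[Theorem~2B.3]{Hatcher} says that such a map is a homeomorphism onto an open set. This open set contains $(0,\yy(U))$. Hence it contains $(1/n,\yy(U))$ for large $n$, and
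\[
F^{-1}\big(1/n,\yy(U)\big)\to(0,q_*,p_*).
\]
For even $n$, Lemma~\ref{lem:inj} identifies the left side as $(1/n,q_n,p_n)$. Therefore $U_n(z_0)\to U(z_0)$ and $U_n'(z_0)\to U'(z_0)$ along even $n$.

\smallskip\noindent\emph{Step 2: the even subsequence.}
Solved for $U_n''$, equation \eqref{scaled} is holomorphic in all its variables, including $\epsilon$, as long as $z\ne0$ and $U_n\neq0$. The set $\Sigma$ is discrete, so any point of the universal cover outside $\Sigma$ can be joined to $z_0$ by a path avoiding $\Sigma$. Continuous dependence on initial data and parameters, applied along this path and then on a small disk about its endpoint, gives $U_n\to U$ uniformly on that disk as $n\to\infty$ through even values. This is the first limit in \eqref{limits}. The derivatives converge locally uniformly as well.

\smallskip\noindent\emph{Step 3: the odd subsequence.}
For even $n$, \eqref{Gromak} reads
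\[
u_{n+1}\Big(\frac zn\Big)=\frac1{U_n}\cdot\frac{G_n-\frac{\beta+2}4-n}{G_n+\frac{\alpha+2}4+n},\qquad G_n=\frac{zU_n'}{2U_n}+\frac zn\Big(U_n+\frac1{U_n}\Big).
\]
By Step 2, $G_n$ is bounded on compact sets avoiding $\Sigma$ for large $n$. So $u_{n+1}(z/n)\to-1/U(z)$ locally uniformly off $\Sigma$. Replacing $z$ by $nz/(n+1)$ gives the second limit in \eqref{limits}.\qed

\section{Rational solutions}\label{sec:rational}

For the rational solutions, \cite[Theorem~1.1]{BLMP} also covers $z=0$ and identifies $U$ by its value there. Steps 2 and 3 reduce this to a local statement, which needs no monodromy data. The argument is that of \cite[Section~2]{BLMP}, with a contraction in place of majorant series.

\begin{Proposition}
Let $u_0\equiv1$ and $\alpha=-\beta=4m$, where $m\in\C\setminus(\Z+\frac12)$. There is a unique solution $U$ of \eqref{D8} analytic at $0$ with $U(0)=\tan\big(\frac\pi2(m+\frac12)\big)$, and \eqref{limits} holds uniformly on compact subsets of $\C\setminus\Sigma$.
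\end{Proposition}

\begin{proof}
If $u$ is analytic and nonzero at $0$, then $G(0)=0$. By \eqref{Gromak} and induction, every $u_n$ is analytic and nonzero at $0$, with $u_n(0)u_{n+1}(0)=-(n+\frac12-m)/(n+\frac12+m)$. Hence
\[
u_{2j}(0)=\prod_{s=0}^{j-1}\frac{(s+\frac34-\frac m2)(s+\frac14+\frac m2)}{(s+\frac34+\frac m2)(s+\frac14-\frac m2)}\ \longrightarrow\ \frac{\Gamma(\frac34+\frac m2)\Gamma(\frac14-\frac m2)}{\Gamma(\frac34-\frac m2)\Gamma(\frac14+\frac m2)}=\tan\Big(\frac\pi2\Big(m+\frac12\Big)\Big)=:\ee^{v_*}.
\]
For $v=\log U_n$ analytic at $0$, equation \eqref{scaled} is equivalent to
\[
v(z)=v(0)+z\int_0^1f_\epsilon\big(tz,v(tz)\big)\log\frac1t\,\dd t,\qquad f_\epsilon(z,v)=(4+\epsilon\alpha)\ee^v+(4+\epsilon\beta)\ee^{-v}+8\epsilon^2z\sinh2v.
\]
Regard $v(0)$ as a parameter with $|v(0)-v_*|\le\frac12$, and let $0\le\epsilon\le1$. On every sufficiently small disk about $0$, the right side is a contraction, uniformly in these parameters, of the set of analytic functions with $\sup|v-v_*|\le1$. So the solution germ exists, is unique, and depends continuously on $(\epsilon,v(0))$ on a fixed disk. This defines $U$ and gives $U_{2j}\to U$ on that disk. By the Painlev\'e property, $U$ is meromorphic on $\C$, and Steps 2 and 3 complete the proof.
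\end{proof}

\end{document}
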